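# Discrepancy-based error estimates for Quasi-Monte Carlo, down to almost minimal discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hoogland and Kleiss estimate the error of Quasi-Monte Carlo integration by averaging over all $N$-point sets with a given Fourier discrepancy $s$. Their formula is the leading term of a formal expansion at fixed $s$, where the error is still of order $N^{-1/2}$. For mode strengths $|k|^{-\alpha}$ in any dimension, we prove that it stays valid when $s$ decreases with $N$, down to an arbitrarily small power of $N$ times the least possible discrepancy. Its relative error is a negative power of $N$, uniformly over all square-integrable integrands. In the same range we prove a central limit theorem, which covers discontinuous integrands.

## 1 Introduction

For independent random points, the central limit theorem turns a numerical integral into a confidence interval. For the more uniform point sets of Quasi-Monte Carlo one usually has only worst-case bounds. Hoogland and Kleiss [1] proposed a way to recover a probabilistic estimate: measure the discrepancy $s$ of the point set, and regard the set as drawn from all sets with that discrepancy. They computed the two-point correlation of this ensemble to leading order in $1/N$.

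The one-dimensional case was worked out in [2]. The limiting error distribution was derived in [3], where saddle-point arguments gave a Gaussian in several models. A path-integral formulation [4] and further terms in $1/N$ [5, 6] followed. Kleiss and Lazopoulos [6] also found a closed saddle-point form of the estimate for small $s$.

These are expansions at fixed $s$, without bounds on the remainder. An error smaller than $N^{-1/2}$, however, requires $s$ to decrease with $N$, and the expansions then give no control. The first correction to the generating function can grow like a power of $N$. The predicted variance of a smooth integrand can lie far below the terms of order $N^{-2}$ that were dropped.

Related questions have been studied with the constraint replaced by a Boltzmann weight. For bounded kernels, Rouault, Bardenet and Maïda [7] prove concentration at the Monte Carlo rate and name a central limit theorem as a goal. For the singular Coulomb kernel there are results on Gaussian fluctuations [8], on the Debye–Hückel structure factor in the plane [9], and on screening by cluster expansions [10, 11]. None of these treats the ensemble of [1].

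We prove that the estimate of [1] is correct for every power of $N$ at which point sets exist, except possibly the last one. The variance formulae are those of [1, 3, 6]. The contribution here is their proof, their range of validity and their uniformity in the integrand.

We use the auxiliary field of [4, 10] and a hierarchy of Kirkwood–Salsburg type [12]. Instead of a cluster expansion, we bound everything in the supremum norm over an external charge, and then show that the supremum is almost attained at zero charge. Maximizing over a source is familiar from proofs of Gaussian domination [13], but we need no reflection positivity.

Section 2 states the result and introduces the generating functions. Section 3 shows that the auxiliary field is small, and section 4 solves the equations for its correlations. Section 5 imposes the value of the discrepancy. Appendix A contains three analytic estimates, and Appendix B gives two examples.

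## 2 Ensembles, estimates and generating functions

### 2.1 The leading-order estimate

We work on $\mathbb T=\mathbb R^d/\mathbb Z^d$ and write $e_k(x)=e^{2\pi ik\cdot x}$. Sums and products over $k$ run through $\mathbb Z^d\setminus\{0\}$. Fix $\alpha>d/2$ and put
$$\sigma_k=|k|^{-\alpha},\qquad \rho=\frac d{2\alpha}<1,\qquad g=\sum_k\sigma_k^2e_k .$$
For $d=\alpha=1$ these are the strengths proposed in [1]. The discrepancy is
$$D_N=\frac1N\sum_{i,j}g(x_i-x_j)=\sum_k\sigma_k^2|\xi_k|^2,\qquad \xi_k=N^{-1/2}\sum_{j=1}^Ne_k(x_j).$$
Positivity of the Fejér kernel of order $n=\lceil(2N)^{1/d}\rceil$ gives $\sum_{|k|_\infty<n}|\xi_k|^2\ge n^d-N\geq N$, a standard argument [14]. Hence
$$D_N\ge cN^{1-1/\rho},\tag{1}$$
and cubic grids attain this order.

Let $\mathbb E$ be the average over independent uniform points, and $H_0$ the density of $D_N$. We write $\langle\cdot\rangle_s$ for any weak limit point, as $h\downarrow0$, of the uniform distribution on $\{|D_N-s|\le h\}$. This is the ensemble of [1]. For large $N$, the averages computed below do not depend on the limit point.

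For a real $f\in L^2(\mathbb T)$, the integration error is $\eta=N^{-1}\sum_jf(x_j)-\int f$. Translation invariance gives $\langle\eta\rangle_s=0$ and
$$\langle\eta^2\rangle_s=\frac1N\sum_k|\hat f_k|^2S_N(k;s),\qquad S_N(k;s)=\langle|\xi_k|^2\rangle_s .\tag{2}$$
In terms of the two-point function of [1], $S_N=1-(1-1/N)\hat F_2(s;k)$. The main result of [1] is that, to leading order at fixed $s$, this equals
$$S_\infty(k;s)=\frac1{2\pi iH_\infty(s)}\int_{-i\infty}^{i\infty}\frac{e^{-zs}G_\infty(z)}{1-2z\sigma_k^2}\,dz,\qquad G_\infty(z)=\prod_k(1-2z\sigma_k^2)^{-1/2}.\tag{3}$$
Here $H_\infty$ is the density with moment generating function $G_\infty$.

For small $s$, define the saddle point $\lambda_s>0$ and the reduced variance $V$ as in [6]:
$$\sum_k\frac{\sigma_k^2}{1+\lambda_s\sigma_k^2}=s,\qquad V=\sum_k\frac{|\hat f_k|^2}{1+\lambda_s\sigma_k^2}.\tag{4}$$
Then $s\asymp\lambda_s^{\rho-1}$.

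### 2.2 The result

**Theorem.** Fix $0<\epsilon<1$ and $s_1>0$. Let $N$ be sufficiently large and
$$N^{(1-\epsilon)(1-1/\rho)}\le s\le s_1 .\tag{5}$$
The constants below depend only on $d,\alpha,\epsilon,s_1$.

(i) We have $H_0(s)>0$ and, uniformly in $k\ne0$,
$$S_N(k;s)=S_\infty(k;s)\left(1+O(N^{-\epsilon/40})\right).$$
By (2), the estimate of $\langle\eta^2\rangle_s$ obtained from (3) has this relative error for every $f\in L^2$.

(ii) There is a constant $s_0>0$ such that, for $s\le s_0$ and every $f\in L^2$,
$$\langle\eta^2\rangle_s=\frac VN\left(1+O(\lambda_s^{-\rho}+N^{-\epsilon/20})\right).$$

(iii) Let $N\to\infty$ and $s\to0$ within (5). Let $f$ be non-constant, possibly depending on $N$, and suppose that
$$\sum_{|k|>N^{(1-\epsilon/2)/d}}|\hat f_k|^2=o(V).\tag{6}$$
Then $\eta\sqrt{N/V}$ converges in distribution to a standard Gaussian.

By (1), the exponent in (5) is best possible up to $\epsilon$. Appendix B verifies (6) for fixed non-constant functions in the Sobolev space $H^\alpha$, and for indicator functions of sets of finite positive perimeter.

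### 2.3 Generating functions

Throughout the proof,
$$\lambda\ge1,\qquad M=\lambda^\rho\le CN^{1-\epsilon},\qquad \theta=N^{-\epsilon/10},\qquad\zeta=\sqrt\theta,\qquad T=N^{\epsilon/8}.$$
The number $M$ counts the modes suppressed by the constraint. Unless stated otherwise, $\omega=1+it$ with $|t|\le T$. The Laplace variable of (3) is $z=-\omega\lambda/2$.

Constants $c,C$ may also depend on fixed integers, such as the order of a derivative. The exponent in $N^C$ never depends on the accuracy parameters $A$ and $L$ used below. A quantity is *negligible* if it is $O(N^{-A})$ for every fixed $A$.

Let $\mathcal H$ be the Hilbert space of real distributions of mean zero with norm
$$\|y\|^2=\frac\lambda N\sum_k\sigma_k^2|\hat y_k|^2 .$$
It contains $\Delta_x=\delta_x-1$. With $Y=\sum_{j=1}^N\Delta_{x_j}$, put
$$\Phi=\tfrac12\|Y\|^2=\tfrac12\lambda D_N,\qquad G(\omega)=\mathbb E\,e^{-\omega\Phi},\qquad\gamma_\omega(y)=e^{-\omega\|y\|^2/2}.$$

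A finite complex measure $m$ on $\mathcal H$ acts on functions by $(mq)(y)=\int q(y+u)\,m(du)$. We identify it with its Fourier transform $\int e^{i\phi(u)}m(du)$, where the *auxiliary field* $\phi$ ranges over the continuous linear functionals on $\mathcal H$. These operators commute, and composition is multiplication of functions of $\phi$. The total variation $\|m\|_{\mathcal A}$ is submultiplicative and bounds the operator norm in $\|\cdot\|_\infty$.

The derivative $\partial_u$ in the direction $u$ corresponds to $i\phi(u)$. We abbreviate $\phi(x)=\phi(\Delta_x)$ and $\partial_x=\partial_{\Delta_x}$, so that $\int\partial_x\,dx=0$. The operator $w=\int e^{i\phi(x)}dx$ adds one uniform point. Thus
$$p_n(y):=w^n\gamma_\omega(y)=\mathbb E\,\gamma_\omega(y+\Delta_{x_1}+\dots+\Delta_{x_n}),\qquad p_N(0)=G(\omega).$$

For a nonzero positive measure $Q$ of compact support, write $[Q]=\sup_yQ\gamma_1(y)$. Then $\|Q\gamma_\omega\|_\infty\le[Q]$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

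**Lemma 1.** For such a $Q$ and $j\ge1$:

(a) $\|\partial_{u_1}\cdots\partial_{u_j}Q\gamma_\omega\|_\infty\le(2|\omega|\sqrt j)^j\,\|u_1\|\cdots\|u_j\|\,[Q]$.

(b) $Q\gamma_1$ attains its maximum at some $y^*$, and $Q\gamma_1(y^*+u)\ge e^{-\|u\|^2/2}[Q]$ for all $u$.

(c) $\|(1-\chi(\phi(u)/R))Q\gamma_\omega\|_\infty\le C_j(|\omega|\,\|u\|/R)^j[Q]$ for $R>0$.

*Proof.* The holomorphic extension of $\gamma_\omega$ satisfies
$$|\gamma_\omega(y+iu)|=e^{|\omega|^2\|u\|^2/2}\gamma_1(y-tu).$$
Cauchy's estimate with radii $1/(|\omega|\sqrt j\,\|u_i\|)$ gives (a).

Projecting $y$ onto the compact closed convex hull of $-\operatorname{supp}Q$ does not decrease $Q\gamma_1$, so a maximum exists. The function $\log Q\gamma_1+\|\cdot\|^2/2$ is convex, and $\nabla Q\gamma_1(y^*)=0$. This gives (b).

The function $(1-\chi(v))v^{-j}$ belongs to $H^1(\mathbb R)$, so it is the Fourier transform of an integrable function. Hence (c) follows from (a). ∎

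## 3 A bound on the auxiliary field

Lemma 1(a) charges each derivative $\partial_x$ a factor of order $|\omega|\sqrt{\lambda/N}$. In the lower part of the range (5), this is a positive power of $N$. We now show that the integration over the points makes each derivative small.

**Proposition 2.** For fixed $j\geq1$, all $N/2\le n\le N$ and all $x_1,\dots,x_j$,
$$\|\partial_{x_1}\cdots\partial_{x_j}p_n\|_\infty\le C\theta^j[w^n].$$

The proof occupies this section. Here "negligible" is meant relative to $[w^n]$.

### 3.1 Points in two small cells

Fix $x,x'\in\mathbb T$, and take the cubes centred there with side $\ell$, where $\ell^d=N^{\epsilon/2-1}$. Put $K=N^{(1-\epsilon)/d}$. The modes $|k|>K$ contribute at most $C\lambda K^{d-2\alpha}/N\le CN^{-\epsilon}$ to $\|\Delta_x\|^2$. For the other modes we use Taylor's formula, whose expansion parameter is $K\ell=N^{-\epsilon/2d}$.

For a sufficiently large fixed degree $J$, and $v\in[-\frac12,\frac12]^d$, this gives
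$$\Delta_{x+\ell v}=\sum_{|\beta|\le J}v^\beta u_\beta+r_v,\qquad u_0=\Delta_x,\quad\|u_\beta\|\le N^C,\quad\|r_v\|\le CN^{-\epsilon/2}.\tag{7}$$
The same holds at $x'$, with vectors $u'_\beta$.

Let $w_{\rm in}$ be the average of $e^{i\phi(\cdot)}$ over the two cubes, with weight $\frac12$ each. Then $w=\ell^dw_{\rm in}+(1-\ell^d)w_{\rm out}$, where both are probability measures, even if the cubes overlap.

Take $j\le2N^{\epsilon/2}$. By (7), a sum of $j$ vectors $\Delta$ from the cubes lies within distance $C$ of a ball of radius $N^C$ in a subspace of bounded dimension. Hence $w_{\rm in}^j$ gives mass at least $N^{-C}$ to some ball of radius $C$. Lemma 1(b) now yields, for every positive $Q$ of compact support,
$$[Q]\le N^C[w_{\rm in}^jQ].\tag{8}$$

Let $\pi_j$ be the binomial probabilities with parameters $n$ and $\ell^d$, and put $n_0=\lceil N^{\epsilon/4}\rceil$. We split
$$w^n=w_{\rm in}^{n_0}Q+Q',\qquad Q=\sum_{j\ge n_0}\pi_jw_{\rm in}^{j-n_0}w_{\rm out}^{n-j},\qquad Q'=\sum_{j<n_0}\pi_jw_{\rm in}^jw_{\rm out}^{n-j}.$$
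By (8), $[Q]\le N^C[w^n]$.

The most probable value $j_0$ satisfies $n_0\le j_0\le2N^{\epsilon/2}$ and $\pi_{j_0}\ge1/(n+1)$. So (8) also gives $[w_{\rm out}^{n-j_0}]\le N^C[w^n]$. Convolution with a probability measure does not increase $[\,\cdot\,]$, and therefore
$$[Q']\le[w_{\rm out}^{n-j_0}]\sum_{j<n_0}\pi_j\le N^Ce^{-cN^{\epsilon/2}}[w^n].$$
Thus $Q'$ is negligible.

### 3.2 The field modulo $2\pi$

Put
$$X=\phi(x)-\phi(x'),\qquad\chi_\theta=\chi(\cdot/\theta),\qquad\Pi(X)=1-\sum_{l\in\mathbb Z}\chi_\theta(X-2\pi l).$$
Both $\chi_\theta(X)$ and $\Pi(X)$ have $\mathcal A$-norm at most $C$. We claim that
$$\|\Pi(X)p_n\|_\infty\ \text{ is negligible, uniformly in }x,x'.\tag{9}$$
By the previous subsection, it suffices to treat $\Pi(X)w_{\rm in}^{n_0}Q\gamma_\omega$.

Let $\Xi$ be the product of $\chi(\phi(u)/R)$ over all $u=u_\beta,u'_\beta$. Choose $R=N^C$ so large that $|\omega|\,\|u\|/R\le1/N$ for these vectors. By Lemma 1(c), inserting $\Xi$ makes a negligible error. Define
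$$P(v)=\sum_\beta v^\beta\phi(u_\beta),\qquad P'(v)=\sum_\beta v^\beta\phi(u'_\beta),\qquad Z=\tfrac12\int(e^{iP}+e^{iP'})\,dv .$$

On the support of $\Pi$, the difference $P(0)-P'(0)=X$ has distance at least $\theta$ from $2\pi\mathbb Z$. Applying (A.3) of Appendix A to $P-\arg Z$ and $P'-\arg Z$ gives $|Z|\le1-c\theta^2$ there.

Regard $\Pi\,\Xi\,Z^m$ as a smooth function of the boundedly many variables $\phi(u_\beta),\phi(u'_\beta)$. Its support has volume at most $N^C$. Its $\mathcal A$-norm is bounded by the $L^1$ norms of a fixed number of derivatives. Hence
$$\|\Pi\,\Xi\,Z^m\|_{\mathcal A}\le N^C(1-c\theta^2)^m\qquad(0\le m\le n_0).$$

Next, $e^{i\phi(r)}-1=\int_0^1e^{ia\phi(r)}da\;\partial_r$. So $w_{\rm in}-Z$ is an average of translations multiplied by derivatives in directions of norm at most $CN^{-\epsilon/2}$. For $j\le n_0$, Lemma 1(a) gives
$$\|(w_{\rm in}-Z)^jQ\gamma_\omega\|_\infty\le(CN^{-\epsilon/4})^j[Q].$$
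By the binomial theorem,
$$\|\Pi\,\Xi\,w_{\rm in}^{n_0}Q\gamma_\omega\|_\infty\le N^C\left(1-c\theta^2+CN^{-\epsilon/4}\right)^{n_0}[Q].$$
Since $\theta^2=N^{-\epsilon/5}$ and $n_0\theta^2\ge N^{\epsilon/20}$, this proves (9).

### 3.3 Removing the multiples of $2\pi$

Let $\mathcal E(h)$ be the supremum of $\|(1-\chi_\theta(X))p_n\|_\infty$ over $|x-x'|\le h$. The function $g$ is Hölder continuous by (A.1). So for a suitable $h=N^{-C}$ we have $\|\Delta_x-\Delta_{x'}\|\le1/N$, and $\mathcal E(h)$ is negligible by Lemma 1(c).

If $|x-x'|\le2h$, insert a midpoint to write $X=X_1+X_2$. We have
$$1-\chi_\theta(X)=\Pi(X)+\Pi'(X),\qquad \Pi'(X)=\sum_{l\ne0}\chi_\theta(X-2\pi l),$$
and $\|\Pi'\|_{\mathcal A}\le C$. The product $\Pi'(X)\chi_\theta(X_1)\chi_\theta(X_2)$ vanishes identically, so
$$\Pi'(X)=\Pi'(X)\big\{(1-\chi_\theta(X_1))+\chi_\theta(X_1)(1-\chi_\theta(X_2))\big\}.$$
With (9), this shows that $\mathcal E(2h)$ is at most $C\mathcal E(h)$ plus a negligible term. The $O(\log N)$ doublings needed to cover the torus cost a factor $N^C$. Hence $(1-\chi_\theta(X))p_n$ is negligible for all $x,x'$.

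Its derivatives of fixed order in the directions $\Delta$ are negligible as well. Indeed, they are polynomially bounded by Lemma 1(a), and we can apply Landau's inequality $\|q'\|_\infty^2\le4\|q\|_\infty\|q''\|_\infty$ repeatedly along lines.

Finally, $\phi(x)=\int(\phi(x)-\phi(x'))\,dx'$. So it suffices to bound $X_1\cdots X_jp_n$ for arbitrary differences $X_i=\phi(x_i)-\phi(x_i')$. We may insert $\prod_i\chi_\theta(X_i)$ with a negligible error, and $\|X_i\chi_\theta(X_i)\|_{\mathcal A}\le C\theta$. This proves Proposition 2. ∎

Since $\int\partial_x\,dx=0$, Taylor's formula now gives $\|(1-w)p_n\|_\infty\le C\theta^2[w^n]$. Writing $p^*=[w^N]$, we conclude that
$$[w^{N-1}]\le2p^*,\qquad[w^{N-2}]\le2p^* .\tag{10}$$

## 4 The correlations of the field

### 4.1 An exact equation

Let $\Omega=\{\operatorname{Re}\omega>\frac12,\ |\omega|<2T\}$. For $\omega\in\Omega$ define
$$a_k=\omega\lambda\sigma_k^2,\qquad\kappa=\sum_k\frac{a_k}{1+a_k}e_k,\qquad b_y=\frac1N\,\kappa*y .$$
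Up to sign, $\kappa$ is the summed propagator of [1]. By (A.2), for large $N$,
$$\|\kappa\|_1\le C,\qquad\|\kappa\|_\infty\le N\theta^2 .\tag{11}$$

Write $p=p_N$ and $q=p_{N-1}$, and let $(\cdot,\cdot)$ be the complex bilinear extension of the scalar product of $\mathcal H$. Differentiation under the integral gives
$$\partial_up(y)=-\omega(u,y)\,p(y)-\omega N\int(u,\Delta_{x'})\,q(y+\Delta_{x'})\,dx' .$$
Take $u=\Delta_x-\int\kappa(x-x')\Delta_{x'}dx'$. Then $\omega(u,y)=b_y(x)$ and $\omega N(u,\Delta_{x'})=\kappa(x-x')$. Since $\kappa$ has mean zero, we obtain
$$\partial_xp=-b_y(x)\,p-\int\kappa(x-x')\big\{(e^{\partial_{x'}}-1)q-\partial_{x'}p\big\}dx' ,\tag{12}$$
where $e^{\partial_x}$ is translation by $\Delta_x$. The expression in braces equals
$$(e^{\partial_{x'}}-1-\partial_{x'})q+\partial_{x'}(1-w)q,$$
which is $O(\theta^2p^*)$ by Proposition 2 and (10).

### 4.2 The solution to any order

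**Proposition 3.** Fix $L\ge2$. For $\omega\in\Omega$ and continuous $b$ with $\|b\|_\infty\le\theta$, there is a function $\mathcal R_\omega(b)$ on $\mathbb T$ with the following properties. It is holomorphic in $(\omega,b)$, it is real when both are real, and
$$\|\mathcal R_\omega(b)\|_2\le C\zeta\|b\|_2,\qquad\|\mathcal R_\omega(b)\|_\infty\le C\zeta\|b\|_\infty .\tag{13}$$
For $\omega=1+it$ with $|t|\le T$, and every $y$ with $\|b_y\|_\infty\le\theta$,
$$\partial_xp(y)=-p(y)\big(b_y+\kappa*\mathcal R_\omega(b_y)\big)(x)+O(\zeta^Lp^*).\tag{14}$$

*Proof.* Expand formally
$$\frac{e^{\partial_x}-1}{w}-\partial_x=\sum_{l\ge2}\mathcal N_x^{(l)},\qquad w=1+\sum_{l\ge2}\frac1{l!}\int\partial_{x'}^l\,dx' .$$
Each $\mathcal N^{(l)}_x$ is a finite linear combination of products of $l$ derivatives, located at $x$ or at points integrated over $\mathbb T$. The coefficients do not depend on $N$.

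The truncated series has a controlled error. Substitute $p=wq$ in
$$(e^{\partial_x}-1)q-\partial_xp-\sum_{2\le l\le l_0}\mathcal N_x^{(l)}p,$$
and use Taylor's formula with integral remainder. All terms of degree at most $l_0$ cancel. What remains are averages of translations of derivatives of $q$ of order greater than $l_0$, to which Proposition 2 applies.

Put $m_j(\mathbf x)=\partial_{x_1}\cdots\partial_{x_j}p(y)$ for $\mathbf x=(x_1,\dots,x_j)$, and $b=b_y$. Differentiating (12) $j$ times, for $0\le j<L$, gives
$$
\begin{aligned}
m_{j+1}(x,\mathbf x)={}&-b(x)m_j(\mathbf x)-\frac1N\sum_{i=1}^j\kappa(x-x_i)\,m_{j-1}(\mathbf x\setminus x_i)\\
&-\int\kappa(x-x')(\mathcal N_{x'}m)(\mathbf x)\,dx'+O(\theta^{L+1}p^*).
\end{aligned}\tag{15}
$$
Here $(\mathcal N_{x'}m)(\mathbf x)$ stands for $\partial_{x_1}\cdots\partial_{x_j}\sum_{2\le l\le L-j}\mathcal N^{(l)}_{x'}p$, written as a linear expression in $m_{j+2},\dots,m_L$ with a fixed order of the arguments.

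Without its error term, (15) is a closed linear system that makes sense for all $\omega\in\Omega$ and $\|b\|_\infty\le\theta$. Give $(m_1,\dots,m_L)$ the norm $\max_j\zeta^{-j}\|m_j\|_\infty$. By (11), the right-hand side with $m_0=0$ defines an operator $\mathcal T_b$ of norm at most
$$\theta/\zeta+L\theta^2/\zeta^2+C\zeta\le C\zeta .$$
The terms containing $m_0$ have norm at most $C\zeta|m_0|$.

The Neumann series therefore gives a unique solution $\mu(b)$ with $\mu_0=1$. It is holomorphic in $(\omega,b)$ and satisfies $\|\mu_j\|_\infty\le\zeta^j$. The error term in (15) has norm $O(\zeta^Lp^*)$, so
$$m_1=p(y)\mu_1(b)+O(\zeta^Lp^*).$$

Define $\mathcal R_\omega(b)(x)=\mathcal N_x\mu(b)-\mathcal N_x\mu(0)$, with $\mathbf x$ empty. By uniqueness $\mu(0)$ is translation invariant. So $\mathcal N_x\mu(0)$ is constant and is annihilated by $\kappa$. Thus $\mu_1(b)=-b-\kappa*\mathcal R_\omega(b)$, which proves (14).

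For (13), let $b\ne0$, $\tilde\kappa=|\kappa|+1$ and $\Lambda=\|\tilde\kappa\|_1\le C$. Introduce the envelope
$$B=\sum_{n\ge0}(2\Lambda)^{-n}\,\tilde\kappa^{*n}*|b| .$$
It is bounded below by a positive number, and it satisfies
$$B\ge|b|,\qquad|\kappa|*B+\int B\le2\Lambda B,\qquad\|B\|_2\le2\|b\|_2,\qquad\|B\|_\infty\le2\|b\|_\infty .$$
Consider the weighted norm
$$\max_j\sup_{\mathbf x}\frac{|m_j(\mathbf x)|}{\zeta^j\sum_iB(x_i)} .$$
If $m$ has weighted norm $1$, then
$$|(\mathcal N_{x'}m)(\mathbf x)|\le C\zeta^{j+2}\Big(B(x')+\sum_iB(x_i)\Big).\tag{16}$$
Together with (11) and $|\kappa|*B\le CB$, this shows that $\mathcal T_0$ has weighted norm at most $C\zeta$.

The difference $\mu(b)-\mu(0)$ solves $m=\mathcal T_0m-b\otimes\mu(b)$. The last term has weighted norm at most $1/\zeta$, so the difference has weighted norm at most $2/\zeta$. Now (16) with $j=0$ gives $|\mathcal R_\omega(b)|\le C\zeta B$, and (13) follows. ∎

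### 4.3 The position of the maximum

So far the errors are measured against $p^*$. We must compare this with the normalization $G(1)$.

**Proposition 4.** For large $N$, $G(1)\ge p^*/2$.

*Proof.* Take $\omega=1$. Let $y^*$ maximize $p$, and put $b=b_{y^*}$. At $y^*$ the left-hand side of (12) vanishes and $p=p^*$. Hence $\|b\|_\infty\le C\theta^2\le\theta$. Proposition 3 then gives $\|b\|_\infty\le C\zeta\|b\|_\infty+C\zeta^L$, so $\|b\|_\infty\le C\zeta^L$.

The equation $\nabla p(y^*)=0$ expresses $-y^*$ as an average of the measures $Y$. Thus $y^*$ is a measure of total variation at most $2N$. Since $a_k\le(1+\lambda)\hat\kappa_k$,
$$\|y^*\|^2\le(1+\lambda)\int b\,dy^*\le CN\lambda\zeta^L .$$
For large $L$ this tends to zero. Lemma 1(b) gives $G(1)=p(0)\ge e^{-\|y^*\|^2/2}p^*\ge p^*/2$. ∎

### 4.4 Moments of the error

Let $f$ be a real trigonometric polynomial of mean zero, with degree and coefficients at most $N^{C_0}$ for a fixed $C_0$. Put $W=\sum_jf(x_j)$ and $f_\omega=f-\kappa*f$. The coefficients of $f_\omega$ are $\hat f_k/(1+a_k)$. For $|\tau|\,\|f_\omega\|_\infty\le\theta$ define
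$$\Psi_\omega(\tau)=\frac{N\tau^2}2\int ff_\omega\,dx-N\int_0^\tau du\int f_\omega\,\mathcal R_\omega(uf_\omega)\,dx .\tag{17}$$
By (13), the second term is at most $C\zeta N|\tau|^2\|f_\omega\|_2^2$ in absolute value.

**Lemma 5.** Given $r$, $A$ and $C_0$, if $L$ is large enough, then
$$\mathbb E\big[(-W)^re^{-\omega\Phi}\big]=G(\omega)\,\partial_\tau^re^{\Psi_\omega(\tau)}\big|_{\tau=0}+O(N^{-A}G(1)).$$

*Proof.* Define the trigonometric polynomial $y$ by $\lambda g*y=Nf$. Then
$$(y,Y)=W,\qquad b_y=\omega f_\omega,\qquad\|y\|^2=\int yf .$$
Choose $v_0=N^{-C}$, with $C$ depending on $C_0$, so small that $v_0\|b_y\|_\infty\le\theta$ and that $v_0|\omega|\,\|W\|_\infty$, $v_0^2|\omega|\,\|y\|^2$ and $\sup_{|v|\le v_0}|\Psi_\omega(\omega v)|$ are at most $1$.

For real $|v|\le v_0$ we have $\frac d{dv}p(vy)=\int y(x)\,\partial_xp(vy)\,dx$. Insert (14) and solve the resulting linear differential equation. Using $\int y(f-f_\omega)=N\omega\int ff_\omega$ and Proposition 4, we get
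$$p(vy)=G(\omega)\,e^{\Psi_\omega(\omega v)-\omega v^2\|y\|^2/2}+O(N^C\zeta^LG(1)).$$
By definition, $p(vy)=e^{-\omega v^2\|y\|^2/2}\,\mathbb E\,e^{-\omega vW-\omega\Phi}$. Therefore the holomorphic function
$$v\mapsto\mathbb E\,e^{-\omega vW-\omega\Phi}-G(\omega)e^{\Psi_\omega(\omega v)}$$
is $O(G(1))$ on the disc $|v|<v_0$ and $O(N^C\zeta^LG(1))$ on its real diameter.

By the two-constants theorem it is $O((N^C\zeta^L)^cG(1))$ on the disc of half the radius, with an absolute $c>0$. Cauchy's estimate finishes the proof. ∎

It follows that, for each fixed $A$ and uniformly in $k\ne0$,
$$\mathbb E\big[|\xi_k|^2e^{-\omega\Phi}\big]=G(\omega)h_k(\omega)+O(N^{-A}G(1)),\qquad\Big|h_k-\frac1{1+a_k}\Big|\le\frac{C\zeta}{|1+a_k|^2},\tag{18}$$
where $h_k$ is holomorphic in $\Omega$ and real on the real axis.

For $|k|\le N^{C_0}$, take $f=\sqrt{2/N}\cos(2\pi k\cdot x)$, $r=2$ and $h_k=\Psi_\omega''(0)$. Translation invariance allows us to replace $W^2$ by $|\xi_k|^2$.

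For larger $k$, take $h_k=1/(1+a_k)$. The left-hand side of (18) equals
$$G(\omega)+(N-1)\iint e_k(x-x')\,p_{N-2}(\Delta_x+\Delta_{x'})\,dx\,dx' .$$
By Lemma 1(a), (10), Proposition 4 and (A.1), the factor $p_{N-2}$ is Hölder continuous in $x$ with constant $N^CG(1)$. So the second term is $O(N^C|k|^{-c}G(1))$. Also $|h_k-1|\le N^C|k|^{-2\alpha}$. Both errors are admissible once $C_0$ is large.

## 5 Fixing the discrepancy

From now on $A$ is a large fixed number, and $C_0$ and then $L$ are chosen accordingly. Factors $N^C$ are absorbed by lowering $A$.

### 5.1 The generating function on the contour

Put
$$U=\frac\lambda2\sum_k\sigma_k^2h_k,\qquad U_\infty=\frac\lambda2\sum_k\frac{\sigma_k^2}{1+a_k}.$$
Summing (18) gives
$$G'(\omega)=-U(\omega)G(\omega)+O(N^{-A}G(1)).\tag{19}$$
Comparison with integrals shows that on $\Omega$,
$$|U_\infty|\le CM|\omega|^{\rho-1},\qquad|U-U_\infty|\le C\zeta M|\omega|^{\rho-1}.\tag{20}$$

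For $\omega=1+it$ with $t\ge0$, the modes with $|a_k|\ge1$ give
$$\operatorname{Im}U_\infty=-\frac t2\sum_k\frac{\lambda^2\sigma_k^4}{|1+a_k|^2}\le-cMt|\omega|^{\rho-2}.$$
The function $U-U_\infty$ is real on the real axis. By (20), and Cauchy's estimate for $t\le1$, its imaginary part is $O(\zeta Mt|\omega|^{\rho-2})$. Hence $U$ obeys the same upper bound as $U_\infty$. The function
$$\Gamma(t)=\exp\Big(-i\int_0^tU(1+it')\,dt'\Big)$$
therefore decreases in modulus with $|t|$, and (19) gives
$$G(1+it)=G(1)\big(\Gamma(t)+O(N^{-A})\big),\qquad|\Gamma(t)|\le e^{-cM(|\omega|^\rho-1)}.\tag{21}$$

### 5.2 Laplace inversion

Let $O$ be one of $1$, $|\xi_k|^2$ and $(-W)^r$. In each case we have found a holomorphic function $h$ with
$$\mathbb E[Oe^{-\omega\Phi}]=G(\omega)h(\omega)+O(N^{-A}G(1))\qquad(|t|\le T).$$
In the applications below $h$ is bounded on $\Omega$.

To handle $|t|>T$ we insert the cutoff $\psi=\chi(D_N/(\log N)^{3/2})$, which equals $1$ near $D_N=s$. Jensen's inequality gives $G(1)\ge e^{-\lambda g(0)/2}$. So $\mathbb E[(1-\psi)e^{-\Phi}]/G(1)$ is negligible, and the cutoff does not affect the estimates for $|t|\le T$.

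Each $O$ is a sum of polynomially many, polynomially bounded, continuous functions of a bounded number of points. By (A.4), $\mathbb E[O\psi e^{-\omega\Phi}]/G(1)$ is integrable in $t$, and its integral over $|t|>T$ is negligible. Fourier inversion therefore gives a continuous density:
$$H_0(s)\langle O\rangle_s=\frac\lambda{4\pi}\,e^{\lambda s/2}G(1)\big(I[h]+O(N^{-A})\big),\tag{22}$$
where
$$I[h]=\int_{-T}^Te^{it\lambda s/2}\,\Gamma(t)\,h(1+it)\,dt .$$

Suppose now that $s\le s_0$, with $s_0$ small. By (19) and (20), the continuous function $\lambda\mapsto\mathbb E[D_Ne^{-\Phi}]/G(1)$ equals
$$(1+O(\zeta))\sum_k\frac{\sigma_k^2}{1+\lambda\sigma_k^2}.$$
The logarithmic derivative of this sum with respect to $\log\lambda$ is at most $-c$. So the function takes the value $s$ at some $\lambda=\lambda_s(1+O(\zeta))$, and we choose this $\lambda$. Condition (5) ensures that $M\le CN^{1-\epsilon}$, as we have assumed.

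With this choice $U(1)=\lambda s/2+O(N^{-A})$. Moreover $\Sigma=-U'(1)\asymp M$, and $U''(1+it)=O(M)$ for $|t|\le1$. For these $t$,
$$e^{it\lambda s/2}\Gamma(t)=e^{-\Sigma t^2/2}+O\big(M|t|^3e^{-cMt^2}+N^{-A}\big).$$
By (21), the range $|t|>1$ contributes $O(e^{-cM})$. Hence
$$I[1]=\sqrt{2\pi/\Sigma}\,\big(1+O(M^{-1/2})\big)\asymp M^{-1/2},$$
and in particular $H_0(s)>0$.

Let $h^*=\sup_\Omega|h|$. Then $h(1+it)=h(1)+ith'(1)+O(h^*t^2)$. The linear term integrates to zero against the Gaussian, so $I[h]-h(1)I[1]=O(h^*M^{-3/2})$. We conclude that
$$\langle O\rangle_s=h(1)+O(h^*/M)+O(N^{-A}).\tag{23}$$

### 5.3 Proof of the theorem

**Part (ii).** On $\Omega$ we have $|1+a_k|\ge\frac12(1+\lambda\sigma_k^2)$. Also $1+\lambda\sigma_k^2\le N^C$. Thus (18) and (23) give
$$S_N(k;s)=\frac{1+O(M^{-1}+\zeta)}{1+\lambda_s\sigma_k^2},\tag{24}$$
uniformly in $k$. Now sum as in (2).

**Part (i).** Define $\Gamma_\infty$ and $I_\infty$ with $U_\infty$ in place of $U$. Formula (3), with the contour moved to $\operatorname{Re}z=-\lambda/2$, says that $S_\infty$ equals $I_\infty[(1+a_k)^{-1}]/I_\infty[1]$, up to the negligible tails $|t|>T$.

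For $s\le s_0$, the saddle-point calculation above, made with $U_\infty$ and $\lambda_s$, shows that $S_\infty$ also satisfies (24). If $M\ge\zeta^{-1/2}$, this proves (i), since $\zeta^{1/2}=N^{-\epsilon/40}$.

If $M\le\zeta^{-1/2}$, we compare the integrals directly. By (20) and (21),
$$\int_{-T}^T|\Gamma-\Gamma_\infty|\,dt\le C\zeta M\int|\omega|^\rho e^{-cM(|\omega|^\rho-1)}dt\le C\zeta M^{1/2}.$$
Since $I[1]\asymp M^{-1/2}$, equations (18) and (22) give
$$S_N-S_\infty=O\Big(\frac{\zeta M}{1+\lambda\sigma_k^2}\Big).\tag{25}$$
This is again a relative error $O(\zeta^{1/2})$.

For $s_0\le s\le s_1$, take $\lambda=1$. The function $G_\infty$ is the moment generating function of a sum of independent exponential variables, one for each pair $\pm k$. So $H_\infty$ is continuous and positive on $(0,\infty)$, which gives $I_\infty[1]\ge c$. Furthermore
$$S_\infty(k;s)=\frac1{H_\infty(s)}\int_0^\infty e^{-u}H_\infty(s-2\sigma_k^2u)\,du\ge c .$$
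The same direct comparison proves $H_0(s)>0$ and (25), and hence (i).

**Part (iii).** By (6) and part (ii), the modes $|k|>N^{(1-\epsilon/2)/d}$ contribute $o(V/N)$ to the variance and may be removed. Subtract the mean of $f$, and normalize so that
$$N\sum_k\frac{|\hat f_k|^2}{1+\lambda\sigma_k^2}=1 .$$
For $\omega\in\Omega$ we then have $N\|f_\omega\|_2^2\le4$. The Cauchy–Schwarz inequality gives $\|f_\omega\|_\infty\le CN^{-\epsilon/4}\le\theta$.

By (17), $\Psi_\omega(\tau)$ is bounded for $|\tau|\le1$ and $\omega\in\Omega$, and $\Psi_1(\tau)=\tau^2/2+O(\zeta)$. Lemma 5 and (23) show that each fixed moment of $W$ differs from the standard Gaussian moment by $O(M^{-1}+\zeta)$. This tends to zero, and the method of moments completes the proof. ∎

## 6 Conclusions

For strengths $|k|^{-\alpha}$, the error estimate of [1] holds when the discrepancy decreases almost as fast as it can. Its relative accuracy is the same for every square-integrable integrand, even when the variance is much smaller than $N^{-2}$. Under condition (6) it also gives asymptotically correct Gaussian confidence levels. The effective expansion parameter is $M/N$, the number of suppressed modes per point.

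The theorem concerns the ensemble, and does not assert that a particular deterministic sequence is typical of it. We have not treated the last factor $N^\epsilon$ above the minimum, or strengths of product form in several dimensions. We have also not tracked the dependence of the constants on $d$.

## Appendix A: Three estimates

**Kernels.** For $0<\nu<\min(1,2\alpha-d)$, $m\ge1$ and $\omega\in\Omega$,
$$|g(x)-g(0)|\le C|x|^\nu,\qquad|\nabla^mg(x)|\le C_m|x|^{\nu-m},\tag{A.1}$$
$$\|\kappa\|_1\le C,\qquad\|\kappa\|_\infty\le CM|\omega|^\rho .\tag{A.2}$$

By Poisson summation, a smooth multiplier on the scale $|k|\sim R\ge1$ has a kernel of size $O(R^d(1+R|x|)^{-n})$ for every $n$. Its $L^1$ norm is bounded for all $R>0$. Decomposing $|k|^{-2\alpha}$ dyadically and summing gives (A.1).

The kernel $\kappa+1$ has multiplier $(1+|k|^{2\alpha}/\omega\lambda)^{-1}$. Put $R=|\omega\lambda|^{1/2\alpha}$ and subtract $\chi(|k|/R)$. The dyadic piece at $|k|\sim2^jR$ is then $O(2^{-2\alpha|j|})$, together with its rescaled derivatives. This is uniform in $\omega$ because $\operatorname{Re}\omega>0$. Summation over $j\in\mathbb Z$ gives the first bound in (A.2). The second follows from $|\hat\kappa_k|\le\min(1,|a_k|)$.

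**Polynomial phases.** For real polynomials $P$ of degree at most $J$,
$$\int_{[-1/2,1/2]^d}(1-\cos P(v))\,dv\ge c\,\operatorname{dist}(P(0),2\pi\mathbb Z)^2 .\tag{A.3}$$
By the van der Corput estimate [15, Ch. VIII], $\int e^{iP}\to0$ as the largest non-constant coefficient tends to infinity. So we may assume that the coefficients are bounded and that $|P(0)|\le\pi$. On this compact set the integral vanishes only at $P=0$. Near $P=0$ it is comparable to $\int P^2\ge cP(0)^2$.

**The far part of the contour.** Fix integers $r$ and $J$. For large $N$, every bounded function $O(x_1,\dots,x_r)$ and all real $t$,
$$\big|\mathbb E[O\psi e^{-\omega\Phi}]\big|\le N|\omega|^{-J/4}\|O\|_\infty G(1).\tag{A.4}$$

Choose $r+1$ disjoint balls in $\mathbb T$. In each, choose $J$ smooth compactly supported vector fields with linearly independent divergences. Given $x_1,\dots,x_r$, one ball contains none of these points. Let $v_1,\dots,v_J$ be its fields, and put $v_\tau=\sum_i\tau_iv_i$.

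For $|\tau|\le2$ and $\delta=(\lambda N)^{-1/2}$, define the configuration $x^\tau$ by $x_j^\tau=x_j+\delta v_\tau(x_j)$. This is a diffeomorphism of configuration space that fixes $x_1,\dots,x_r$. Let $\mathcal J_\tau$ be its Jacobian, and put $\varphi(\tau)=\Phi(x^\tau)$.

Since $v_\tau$ is Lipschitz, (A.1) shows that the $m$-th $\tau$-derivatives of each term $g(x_i^\tau-x_j^\tau)$ are $O(\delta^m)$. Hence
$$\partial^m\varphi=O(\delta^{m-2})\qquad(m\ge2).$$
As $\varphi\ge0$, it follows that $|\nabla\varphi|\le C(1+\varphi)$ for $|\tau|\le1$.

Call $x$ *relevant* if $\psi(x^\tau)\ne0$ for some $|\tau|\le1$. For relevant $x$, the last bound gives $D_N(x^\tau)\le C(\log N)^{3/2}$ on the whole unit ball. This has three consequences.

1. The $\tau$-derivatives of $\psi(x^\tau)$ are bounded.

2. We have $|\sum_j\operatorname{div}v_i(x_j)|\le C\sqrt{ND_N}$. Hence $\log\mathcal J_\tau$ and its derivatives are $O((\log N)^{3/4})$.

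3. The Hessian of $\varphi$ is at least $c>0$ on the unit ball. Indeed, at the origin its value on a vector $\tau$ is
$$\frac1{2N^2}\sum_{i,j}\nabla^2g(x_i-x_j)\big[v_\tau(x_i)-v_\tau(x_j)\big]^{\otimes2}.$$
By (A.1), the summand is a continuous function of $(x_i,x_j)$ that vanishes on the diagonal. Since $D_N/N\to0$, this expression converges to the corresponding double integral, uniformly over relevant $x$. That integral is the second variation of $\frac12\sum_k\sigma_k^2|\hat\mu_k|^2$ when Lebesgue measure $\mu$ is displaced along $v_\tau$. It equals $\sum_k\sigma_k^2|\widehat{\operatorname{div}v_\tau}(k)|^2\ge c|\tau|^2$. The third derivatives of $\varphi$ are $O(\delta)$, so the lower bound extends to the ball.

Let $\chi_0$ be a smooth probability density supported in the unit ball. Changing variables gives
$$\int\psi e^{-\omega\Phi}\,dx_{r+1}\cdots dx_N=\int dx_{r+1}\cdots dx_N\int\chi_0(\tau)\,\mathcal J_\tau\,\psi(x^\tau)\,e^{-\omega\varphi(\tau)}d\tau .$$
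Only relevant $x$ contribute. Split the inner integral with the cutoff $\chi(|\omega|^{1/2}|\nabla\varphi|^2)$.

By consequence 3, the support of this cutoff has volume at most $C|\omega|^{-J/4}$ within the unit ball. If it meets the ball, then $\varphi$ varies by $O(1)$ on the whole ball.

On the complementary part, integrate by parts $J$ times using
$$e^{-\omega\varphi}=-\frac{\nabla\varphi\cdot\nabla e^{-\omega\varphi}}{\omega|\nabla\varphi|^2}.$$
There $|\nabla\varphi|\ge|\omega|^{-1/4}$, so each step gains $|\omega|^{-1/2}$. By consequences 1 and 2, the inner integral is at most
$$N^{o(1)}|\omega|^{-J/4}\int_{|\tau|\le1}\mathcal J_\tau\,e^{-\varphi(\tau)}d\tau .$$
Undoing the change of variables and integrating over $x_1,\dots,x_r$ proves (A.4).

## Appendix B: Two illustrative integrands

Let $s\to0$ within (5). From (4),
$$s\sim c_*\lambda_s^{\rho-1},\qquad c_*=\int_{\mathbb R^d}\frac{du}{1+|u|^{2\alpha}} .$$

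**A smooth integrand.** Let $0<\|f\|_\alpha^2=\sum_k|k|^{2\alpha}|\hat f_k|^2<\infty$. Then $\lambda_sV\to\|f\|_\alpha^2$. The sum in (6) is $O(N^{-(1-\epsilon/2)/\rho})=o(1/\lambda_s)$. So the error is asymptotically Gaussian, with
$$\langle\eta^2\rangle_s\sim\frac{\|f\|_\alpha^2}N\Big(\frac s{c_*}\Big)^{2\alpha/(2\alpha-d)} .$$
This is smaller than the worst-case bound $\eta^2\le s\|f\|_\alpha^2/N$ by a factor of order $M$. At the lower end of (5), the error has order $N^{-1/2-(1-\epsilon)\alpha/d}$. Up to $\epsilon$, this is the optimal rate for randomized integration in $H^\alpha$ [16].

**An experimental cut.** Let $f$ be the indicator function of a set $E\subset\mathbb T$ of finite perimeter $\mathcal P>0$, and put $R=\lambda_s^{1/2\alpha}$. Let $\kappa_0$ be the Fourier transform of $(1+|u|^{2\alpha})^{-1}$ on $\mathbb R^d$. The dyadic decomposition of Appendix A gives $\int(1+|h|)|\kappa_0(h)|\,dh<\infty$, because $2\alpha>1$. Parseval's identity gives
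$$V=\frac12\int\kappa_0(h)\,\big|E\,\triangle\,(E-h/R)\big|\,dh .$$

The quantity $R\,|E\triangle(E-h/R)|$ is at most $|h|\mathcal P$. As $R\to\infty$ it tends to the integral of $|h\cdot n|$ over the reduced boundary, where $n$ is the unit normal [17]. Since $\kappa_0$ is radial and $|h_1|=(2\pi^2)^{-1}\int(1-\cos2\pi uh_1)u^{-2}du$, we obtain
$$RV\to\frac{\mathcal P}2\int|h_1|\kappa_0(h)\,dh=\frac{\mathcal P}{4\pi^2}\int_{-\infty}^\infty\frac{|u|^{2\alpha-2}}{1+|u|^{2\alpha}}\,du=\frac{\mathcal P}{4\pi\alpha\sin(\pi/2\alpha)} .$$
The same formula with $R'=N^{(1-\epsilon/2)/d}$ in place of $R$ bounds the sum in (6) by $C/R'=o(V)$. So the error is again asymptotically Gaussian, with
$$\langle\eta^2\rangle_s\sim\frac{\mathcal P}{4\pi\alpha\sin(\pi/2\alpha)}\;\frac1N\Big(\frac s{c_*}\Big)^{1/(2\alpha-d)} .$$
Here $\|f\|_\alpha$ is infinite, so the worst-case bound gives no information. The measured discrepancy and the perimeter of the cut nevertheless determine the limiting error distribution.
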